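\documentclass[12pt, a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,enumerate,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\AS}{\mathcal{AS}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\End}{End}

\title{Beyond equivariant virtual Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all additive invariants of arc-symmetric sets with an action of a finite group of odd order, up to equivariant arc-symmetric bijection. They come from the homology modules of the fixed point sets and from one further invariant, which is not linear in homology. The latter exists for every finite group. We use it to show that the class of the line is a zero divisor in the equivariant Grothendieck ring of every group of order divisible by four, and to decide exactly when this happens in odd order.
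\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$. The main theorem of Fichou's paper \cite{F1} states that the equivariant Betti numbers of compact nonsingular sets extend uniquely to homomorphisms $\beta_i^G:K^0(\AS,G)\to\Z$ on the Grothendieck group of arc-symmetric sets with a $G$-action. For the trivial group these are the virtual Betti numbers of McCrory and Parusi\'nski \cite{MP1}, and in that case the list of invariants is known to be complete: if sets related by a bijection with arc-symmetric graph are identified, the Grothendieck ring is $\Z[u]$ (\cite[Theorem 1.16]{F2}, which builds on \cite{MP2,Mi}). For other groups, Priziac obtained further additive invariants from equivariant weight filtrations \cite{P1,P2}. We know of no published computation of the corresponding ring $K(G)$ when $G\neq 1$.

We compute $K(G)$ for every group of odd order, over $\Z$ and without any localisation or completion (theorem \ref{main}). The answer involves two invariants. The first, $B$, records the homology groups as $G$-modules, and $\beta_i^G$ is the multiplicity of the trivial module in its $i$-th coefficient. The second, $\Pi$, counts the connected components of a compact nonsingular set according to their stabiliser and to their first homology modulo permutation modules. Two sets have the same class if and only if $B$ and $\Pi$ agree on all their fixed point sets. We also find the exact range of these invariants.

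The invariant $\Pi$ exists for every finite group (theorem \ref{exist}). It is inspired by the stable birational measure of Larsen and Lunts \cite{LL}, and by the classical use of Picard groups modulo permutation modules (cf. \cite{CS}). It detects elements killed by the class $\LL$ of the line, on which Fichou's series necessarily vanishes. Such elements exist whenever $4$ divides $|G|$, and for all groups of odd order outside one family of cyclic groups (section \ref{sect-zero}). This contrasts with the case of the trivial group, and parallels Borisov's theorem for complex varieties \cite{Bo}. We do not obtain a complete description of $K(G)$ in even order.

Section \ref{sect-surg} measures the effect of certain surgeries in $K(G)$. It follows Mikhalkin's idea \cite{Mi} of realising a surgery by blowings-up and blowings-down. The two invariants are constructed in section \ref{sect-inv}. In section \ref{sect-odd} we prove that, in odd order, the homology of a connected free $G$-manifold of large dimension determines its class. Arbitrary classes are then compared by using them as centres of blowings-up in such a manifold.

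\section{Blowings-up and surgery}\label{sect-surg}

Homology is taken with coefficients in $k=\mathbb F_2$. Modules are finite-dimensional $k[G]$-modules, and $V^*$ is the dual of $V$. Manifolds are smooth, and ``closed'' means compact without boundary. Components may have different dimensions unless a dimension is specified.

\subsection{The Grothendieck ring}
A $G$-$\AS$-set is an arc-symmetric set with an algebraic $G$-action, in the sense of \cite[\S 3.1]{F1}. The ring $K(G)$ is generated by the classes of these sets, with two kinds of relations: $[X]=[Y]+[X\setminus Y]$ for an invariant $\AS$-subset $Y$, and $[X]=[X']$ if there is an equivariant bijection $X'\to X$ with $\AS$ graph. Fichou's group $K^0(\AS,G)$ uses algebraic isomorphisms instead. It also identifies an equivariant vector bundle of rank $n$ over $X$ with $X\times\R^n$, a relation which we do not impose in $K(G)$.

Let $F(G)$ be defined like $K(G)$, using only free actions. Write $W_H=N_G(H)/H$. The partition by orbit types shows that the maps $Y\mapsto G\times_{N_G(H)}Y$ give an isomorphism of $\Z[\LL]$-modules
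\begin{equation}\label{types}
\bigoplus_{(H)}F(W_H)\simeq K(G),
\end{equation}
the sum being over the conjugacy classes of subgroups. We put
$$F_0=\Z[\LL]\cdot[G]\subset F(G).$$

By equivariant resolution of singularities and \cite{Ku}, a $G$-$\AS$-set of dimension $d$ is algebraically isomorphic to a compact nonsingular one after invariant subsets of dimension $<d$ are removed from both.

\subsection{Classes of free manifolds}
Let $M$ be a closed free $G$-manifold and $C$ a closed invariant submanifold of codimension $c\geq1$. The pair $(M/G,C/G)$ has a nonsingular algebraic model \cite{AK}. The covering $M\to M/G$ is classified by a map to the quotient of a Stiefel manifold by $G$, which we can take to be Nash. This makes $M$ a compact Nash manifold and a $G$-$\AS$-set, and it becomes nonsingular when its Zariski closure is normalised. An equivariant diffeomorphism between two such models can be approximated by a Nash one: approximate it by a polynomial map, average, and retract. Thus $[M]\in F(G)$ is well defined.

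The normal bundle of $C/G$ is trivial over the preimages of the Schubert cells under its Gauss map. Therefore
\begin{equation}\label{blow}
[\Bl_CM]=[M]+(\LL+\cdots+\LL^{c-1})[C].
\end{equation}

\begin{thm}[Mikhalkin \cite{Mi}]\label{mikh}
Two closed connected manifolds of the same dimension are joined by a finite chain of blowings-up and blowings-down along closed submanifolds.
\end{thm}

Let $N$ be closed and connected, of the same dimension as $M$. Denote by $M\#(G\times N)$ the covering of $(M/G)\#N$ which is trivial over $N$. Apply theorem \ref{mikh} to $N$ and the sphere, moving the gluing disc off the centre or the exceptional divisor at each step. By \eqref{blow} and induction on the dimension, we get $[G\times N]\in F_0$ and
\begin{equation}\label{sum}
[M\#(G\times N)]-[M]\in F_0.
\end{equation}

\subsection{Surgery on independent spheres}
Let $S$ be a $p$-sphere in a manifold $Y$ of dimension $p+q$, with $p,q\geq1$. A \emph{dual} of $S$ of type $(N,\nu)$ is a closed connected $q$-dimensional submanifold $N$, with normal bundle $\nu$, which meets $S$ transversally at a single point. A \emph{move} is the blowing-up of a closed submanifold disjoint from $S$, or the inverse operation.

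\begin{lemma}\label{dual}
If $S$ has a dual, then after finitely many moves it has a dual which is a sphere with trivial normal bundle.
\end{lemma}

\begin{proof}
Write $(N,\nu)\to(N',\nu')$ if moves can always turn a dual of the first type into one of the second. After reparametrising the dual by an isotopy of $N$, we may assume that the intersection point avoids the submanifolds of $N$ used below. Every real line bundle is the bundle $\OO(D)$ of a smooth hypersurface $D$, and its square is trivial.
\begin{enumerate}
\item Let $\rho:\widetilde N\to N$ be the blowing-up of $C\subset N$, with exceptional divisor $E$, and put $\widetilde\nu=\rho^*\nu\otimes\OO(E)$. Blowing up $C$ in $Y$ gives $(N,\nu)\to(\widetilde N,\widetilde\nu)$.

The converse also holds. Let $\alpha$ be the normal bundle of $C$ in $N$, and $\gamma=\R\oplus\nu|_C$. Working fibrewise over $C$, the total space of $\widetilde\nu$ near $E$ is
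$$\{(\ell,t):\ell\in\PP(\alpha),\ t\in\ell\otimes\gamma\}.$$
Its blowing-up along $E$ is $\{(\ell,m,t):m\in\PP(\gamma),\ t\in\ell\otimes m\}$, which blows down to $\{(m,t):t\in\alpha\otimes m\}$. The chart $m=\R(1,v)$, $t=a\otimes(1,v)$ of this last space is $\alpha\oplus\nu|_C$, and $\widetilde N$ has become $\{v=0\}$. The chart is glued to the rest of $\widetilde\nu$ by $(a,v)\mapsto(a,a\otimes v)$, which is the canonical identification of $\nu$ with $\widetilde\nu$ away from $E$. So the new dual has type $(N,\nu)$.

\item Let $\nu=\lambda\oplus\xi$ with $\lambda$ of rank one, and let $D\subset N$ be a smooth hypersurface. Blowing up $D$ in $Y$ twists $\nu$ by $\OO(D)$. If $\xi\neq0$, blow up next the submanifold $\PP((\OO(D)\oplus\lambda)|_D)$ of the exceptional divisor. This twists the summand $\xi$ a second time and leaves the other one unchanged. Hence $(N,\lambda\oplus\xi)\to(N,\lambda'\oplus\xi)$ for any line bundle $\lambda'$.

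\item A vector bundle acquires a line subbundle when the zero set of a transverse section is blown up. So $\nu$ splits into lines after a sequence of blowings-up of $N$. By (1), the types $(N,\nu)$ and $(N,\R^p)$ are related in both directions to two sums of line bundles on the resulting manifold. These are related to each other by (2).
\end{enumerate}
The normal bundle of a dual can therefore be changed at will. By (1), the dual can then be blown up or down at will, and theorem \ref{mikh} concludes.
\end{proof}

\begin{prop}\label{surg}
Let $M$ be a closed free $G$-manifold of dimension $p+q$, with $p,q\geq1$. Let $M'$ be obtained by equivariant surgery on $r$ orbits of disjoint framed $p$-spheres, whose $r|G|$ classes in $H_p(M)$ are linearly independent. Then $[M]-[M']\in F_0$.
\end{prop}

\begin{proof}
After surgery on one orbit, the remaining spheres are independent in the trace of the surgery, hence in the new manifold. So we may assume $r=1$. Let $S$ be the image of the spheres in $Y=M/G$.
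\begin{enumerate}
\item By Poincar\'e duality, some class in $H_q(M)$ has intersection number $1$ with one sphere and $0$ with the others. Thus a meridian $S^{q-1}$ is null-homologous in the exterior of the spheres. All its Stiefel--Whitney numbers as a singular manifold vanish, so it bounds there \cite[\S 17]{CF}. Adding the meridian disc gives a closed connected $q$-manifold $N_1$ and a map $f:N_1\to Y$. This map lifts to $M$, is transverse to $S$, and $f^{-1}(S)$ is a single point.

\item Take a nonsingular algebraic model of $Y$ and approximate $f$ by a Nash map. The Zariski closure $Z$ of $f(N_1)$ has dimension $q$. After a small isotopy, $S$ misses $\Sing Z$. Let $y$ be the point of $S\cap f(N_1)$. An embedded resolution of $Z$ with centres over $\Sing Z$ \cite{Hi} is a sequence of moves. Let $N$ be the connected component through $y$ of the strict transform of $Z$.

After blowing up $N_1$ over $f^{-1}(\Sing Z)$, the map $f$ lifts to $\widetilde f:\widetilde N_1\to N$. The point $y$ is a regular value with one preimage, so $\widetilde f$ has degree one modulo $2$ and is onto. Hence $N$ meets $S$ only at $y$, and it is a dual. Moreover $\widetilde f$ lifts to a component of the $G$-covering of $N$. This lift is onto for the same reason, so that component has one sheet. Thus the covering is trivial over $N$.

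\item The covering is now trivial near $S\cup N$. Apply lemma \ref{dual} in such a neighbourhood. Each move made so far can be performed on $M$ and on $M'$ with the same centre, so by \eqref{blow} it does not change $[M]-[M']$. At the end, $S$ and its d dual sphere have a neighbourhood diffeomorphic to $S^p\times S^q$ minus a disc, with $S$ standardly framed. Then $M=M'\#(G\times S^p\times S^q)$, and \eqref{sum} applies.\qedhere
\end{enumerate}
\end{proof}

\section{Two additive invariants}\label{sect-inv}

\subsection{Definition}
Let $R(G)$ be the Grothendieck group of modules under direct sum. It is free on the indecomposable modules. Let $\Perm(G)\subset R(G)$ be the subgroup generated by the modules $k[G/H]$. Let $P(G)$ be the free abelian group on the conjugacy classes $\langle H,V\rangle$ of pairs formed by a subgroup $H$ and an element $V\in R(H)/\Perm(H)$.

Write a closed $G$-manifold as $M=\bigsqcup_j G\times_{G_j}M_j$, with each $M_j$ a connected $G_j$-manifold. We put
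$$B(M)=\sum_iH_i(M)u^i\in R(G)[u],\qquad \Pi(M)=\sum_j\langle G_j,H_1(M_j)\rangle\in P(G).$$

\begin{lemma}\label{add}
Let $C$ be a closed $G$-manifold and $\xi$ an equivariant vector bundle of rank $c\geq1$ on $C$. Then
$$B(\PP(\xi))=(1+\cdots+u^{c-1})B(C),\qquad \Pi(\PP(\xi))=\Pi(C).$$
If $C$ is an invariant submanifold of codimension $c$ in a closed $G$-manifold $M$, then
$$B(\Bl_CM)=B(M)+(u+\cdots+u^{c-1})B(C),\qquad \Pi(\Bl_CM)=\Pi(M).$$
\end{lemma}

\begin{proof}
The first Stiefel--Whitney class of the tautological bundle is invariant, so the Leray--Hirsch decomposition is equivariant. If $E$ is the exceptional divisor, the exact sequence
$$0\to H_i(E)\to H_i(\Bl_CM)\oplus H_i(C)\to H_i(M)\to0$$
of \cite{MP1} is split equivariantly by the transfer coming from Poincar\'e duality. This proves the formulas for $B$.

Both operations preserve the $G$-set of components. Apply the formulas for $B$ to one component and its stabiliser. They show that $H_1$ changes at most by the addition of a module $H_0$, which is a permutation module.
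\end{proof}

\begin{thm}\label{exist}
Let $G$ be a finite group.
\begin{enumerate}[(i)]
\item $B$ and $\Pi$ extend uniquely from compact nonsingular sets to homomorphisms on $K^0(\AS,G)$. For an equivariant vector bundle $\xi$ of rank $n\geq1$ over $X$, one has $B(\xi)=u^nB(X)$ and $\Pi(\xi)=0$.
\item $\Pi$ is invariant under equivariant bijections with $\AS$ graph, so it is defined on $K(G)$. The same holds for $B$ if $|G|$ is odd.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (i)]
We use the following extension criterion (\cite[\S 3.1]{F1}, after Bittner \cite{Bi}). Consider a function $\phi$ on compact nonsingular $G$-$\AS$-sets which is invariant under algebraic isomorphisms, is additive on disjoint unions, and satisfies $\phi(\Bl_CM)-\phi(E)=\phi(M)-\phi(C)$. Then $\phi$ extends uniquely to an additive function on all $G$-$\AS$-sets, invariant under algebraic isomorphisms. By lemma \ref{add} this applies to $B$ and $\Pi$.

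For $X$ compact and nonsingular, the formulas for $\xi$ follow from the same lemma, since $\xi=\PP(\xi\oplus\R)\setminus\PP(\xi)$. In general, resolve an equivariant classifying map of $\xi$ to a Grassmannian. Up to subsets of smaller dimension, this replaces $X$ by a compact nonsingular set over which the bundle extends. We conclude by induction on $\dim X$.
\end{proof}

\subsection{Invariance under bijections}
A bijection with $\AS$ graph need not be birational, as $t\mapsto t^3$ shows. So the second part requires another argument.

\begin{proof}[Proof of (ii)]
Let $f:X'\to X$ be such a bijection. Using the two projections of its graph, we may assume that $f$ is regular. We argue by induction on $d=\dim X$, the case $d=0$ being clear. We may thus modify $f$ over sets of dimension $<d$.
\begin{enumerate}
\item For $B$, we reduce in this way to a homeomorphism between locally closed sets. We use the reindexed weight spectral sequence of \cite{MP2}. Its terms $\widetilde E^2_{p,q}$ are functorial for proper continuous $\AS$ maps, and they have long exact sequences in $p$ for closed pairs. For a compact nonsingular set they reduce to $\widetilde E^2_{0,q}=H_q$. If $|G|$ is odd, exact sequences of modules split, so induction on the dimension gives $B(X)=\sum(-1)^p\widetilde E^2_{p,q}(X)u^q$. Hence $B(X')=B(X)$.

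\item For $\Pi$, choose a smooth projective $G$-variety $Z$ over $\R$, birational to the $d$-dimensional part of the Zariski closure of $X$. Let $Z'\to Z$ be its normalisation in the corresponding function fields for $X'$. After blowing up $Z$, this finite map is \'etale outside an invariant normal crossing divisor $D$ in which the orbit of each irreducible component is smooth.

By Abhyankar's lemma \cite[Lemma 3.3]{ADK}, $Z'$ is toroidal. The cone of a stratum $T$ of codimension $r$ is the orthant indexed by the $r$ branches of $D$ below it, with a sublattice of finite index in $\Z^r$. Neither the stabiliser of $T$ nor complex conjugation permutes these branches. An invariant projective regular subdivision gives an equivariant resolution $\rho:\widetilde Z\to Z'$, which is an isomorphism where $r\leq1$ \cite[Chapter II]{KKMS}.

The set $\rho^{-1}(T)$ has one piece for each cone $\tau$ of the subdivision meeting the interior of the orthant. This piece is a fibre product of $r-\dim\tau$ equivariant line bundles on $T$, with their zero sections removed. Since $\sum_\tau(-1)^{r-\dim\tau}=1$, part (i) gives
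$$\Pi(\rho^{-1}(Y))=\Pi(Y)$$
for every $G$-$\AS$-subset $Y$ of $Z'(\R)$. The real fibres of $\rho$ are nonempty and connected, being real loci of connected unions of complete split toric varieties glued along orbit closures.

\item Let $M\subset Z(\R)$ and $\widetilde M\subset\widetilde Z(\R)$ be the unions of components which agree with $X$ and $X'$ up to smaller dimension. The map $g:\widetilde M\to M$ is generically bijective, hence onto.

Its fibres are connected. Otherwise, the preimage of some connected open set $U$ would be the disjoint union of two nonempty open sets, each proper over $U$. Each contains a regular point which is the only preimage of its image. So each has degree one modulo $2$ and maps onto $U$, contradicting generic injectivity.

Since $Z'\to Z$ is finite, it follows that $M'=\rho(\widetilde M)$ maps bijectively onto $M$. By (2), $\widetilde M=\rho^{-1}(M')$. The set $M'$ is $\AS$ because $\rho$ has piecewise regular sections. Therefore
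$$\Pi(X')-\Pi(X)=\Pi(M')-\Pi(M)=\Pi(\widetilde M)-\Pi(M).$$

\item The map $g$ is bijective on components. Passing to a stabiliser, assume that $M$ is connected. Away from $\Sing D$ the fibres of $g$ are finite, so $g$ is a homeomorphism there. Let $E_1,\dots,E_s\subset\widetilde M$ be the connected components of the real loci of the smooth exceptional divisors of $\rho$. Step (1) for the trivial group gives
$$\dim H_{d-1}(\widetilde M)-\dim H_{d-1}(M)=s.$$
The classes of the $E_i$ lie in $\ker g_*$. They are independent, because the complement of $\bigcup E_i$ contains the dense connected set $g^{-1}(M\setminus\Sing D)$. The transfer splits $g_*$ equivariantly. Hence $H_{d-1}(\widetilde M)$ is the direct sum of $H_{d-1}(M)$ and the permutation module on the $E_i$. Poincar\'e duality gives $\Pi(\widetilde M)=\Pi(M)$.\qedhere
\end{enumerate}
\end{proof}

\begin{ex}
The group $G=\Z/7\Z$ has three simple modules $k$, $V$, $V^*$, and $\Perm(G)$ is spanned by $k$ and $V+V^*$. Fix $n\in\Z$. For a compact nonsingular set, count the invariant components in whose $H_1$ the multiplicities of $V$ and $V^*$ have difference $n$. By theorem \ref{exist}, this number extends to an additive invariant.
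\end{ex}

\section{The case of groups of odd order}\label{sect-odd}

In this section $|G|$ is odd, so $k[G]$ is semisimple. Equivariant homology is then the invariant part of homology. Hence $\beta_i^G$ is the multiplicity of $k$ in the $i$-th coefficient of $B$.

\subsection{The complete list of invariants}
Together with \eqref{types}, our main result computes $K(G)$.

\begin{thm}\label{main}
Let $G$ be a finite group of odd order.
\begin{enumerate}[(i)]
\item The map $(B,\Pi)$ is an isomorphism from $F(G)$ onto the group of pairs
$$\Big(p=\sum_ip_iu^i,\ \sum_jn_j\langle G_j,V_j\rangle\Big)\in R(G)[u]\times P(G)$$
such that
$$p(-1)\in\Z\cdot k[G],\qquad p(1)^*=p(1),$$
$$p_0=\sum_jn_jk[G/G_j],\qquad p_1-\sum_jn_j\Ind_{G_j}^GV_j\in\Perm(G).$$
\item On $F(G)$, the kernel of $B$ is the annihilator of $\LL$, and the kernel of $\Pi$ is $\LL F(G)$.
\item Two $G$-$\AS$-sets $X,Y$ have the same class in $K(G)$ if and only if, for every subgroup $H$, the $W_H$-sets $X^H$ and $Y^H$ have the same invariants $B$ and $\Pi$.
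\end{enumerate}
\end{thm}

We write $\equiv$ for congruence modulo $\Z[u^{\pm1}]\cdot k[G]$. A module congruent to $0$ is free, and every element of $R(G)$ is congruent to a module.

Put $\overline{Vu^i}=V^*u^{-i}$. Let $C$ be a closed invariant submanifold, with components of positive codimension, of a closed $G$-manifold $M$ of dimension $d$. Lemma \ref{add} and Poincar\'e duality for $C$ give
\begin{equation}\label{Bblow}
(1-u)\big(B(\Bl_CM)-B(M)\big)=uB(C)-u^d\,\overline{B(C)}.
\end{equation}

\begin{lemma}\label{gen}
The classes of closed free $G$-manifolds generate $F(G)$.
\end{lemma}

\begin{proof}
Up to smaller dimension, a set with a free action agrees with a compact nonsingular set $M$ on which the action is generically free. If the action on $M$ is not free, let $H$ be a stabiliser of maximal order. The distinct translates of $M^H$ are disjoint, and we blow up their union. A group of odd order acts trivially on each invariant real line, so $H$ fixes no point of the exceptional divisor. Repeating this makes the action free. The sets of smaller dimension removed on both sides then have free actions, and induction concludes.
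\end{proof}

\subsection{Prescribing homology}\label{sect-layer}
A \emph{layer} of index $j$ is a free $G$-cobordism $T$ between closed $d$-manifolds $M_-$ and $M_+$, all of whose handles have index $j$. We attach to it modules $A^0\subset A\subset C$, defined by
$$C=H_j(T,M_-),\quad A=\ker\big(C\to H_{j-1}(M_-)\big),\quad A^0=\operatorname{im}\big(H_j(M_+)\to C\big).$$
The module $C$ is free, and $A$ is the image of $H_j(T)$. By duality, the map $C^*\to H_{d-j}(M_+)$ given by the belt spheres is the transpose of $H_j(M_+)\to C$. So the attaching spheres are independent if and only if $A=0$, and the belt spheres are independent if and only if $A^0=C$. Computing $H_*(T)$ from both ends gives
\begin{equation}\label{layer}
B(M_+)-B(M_-)\equiv(1+u)\big(u^{j-1}A+u^{d-j}(A^0)^*\big).
\end{equation}

If $2j\leq d$, then $H_j(T,M_+)=0$ and so $A^0=A$. If $2j=d+1$, the radical of the intersection form on $H_j(T)$ is the image of $H_j(\partial T)$. This form then descends to an invariant symmetric form on $A$ with radical $A^0$.

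Call a closed free $G$-manifold \emph{small} if it maps equivariantly to a free $G$-complex of dimension at most one. A small manifold maps equivariantly to every connected $G$-manifold.

\begin{lemma}\label{adding}
Let $W$ be a compact connected free $G$-manifold of dimension $m$, let $V$ be a simple module, and let $1\leq j\leq m/2-1$. Equivariant surgeries in the interior of $W$ produce a connected manifold $W'$ with the same homology in degrees $<j$ and with $H_j(W')\simeq H_j(W)\oplus V$. If $W$ is closed, then
$$B(W')-B(W)\equiv(1+u)(u^jV+u^{m-j-1}V^*).$$
If $W$ is small, so is $W'$.
\end{lemma}

\begin{proof}
Write $V=k[G]/k[G]e$. The connected sum with $G\times S^j\times S^{m-j}$ adds a summand $k[G]$ to $H_j$. In the quotient, join copies of the new $j$-sphere along paths representing the group elements which occur in $e$. By general position, this gives an embedded sphere with trivial normal bundle, one of whose lifts represents $e$. Surgery on it defines a layer of index $j+1$ with $A^0=A\simeq V$. The statements on homology follow, using \eqref{layer} in the closed case. A map to a graph extends over the connected sum so as to be constant on the new $j$-sphere, and it then extends over the layer.
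\end{proof}

Let $L\subset R(G)[u]$ be the group of polynomials $p$ such that $p(0)\in\Perm(G)$, $p(-1)\in\Z\cdot k[G]$ and $p(1)^*=p(1)$.

\begin{prop}\label{real}
\begin{enumerate}[(i)]
\item If $y\in R(G)[u]$ and $y(0)\in\Perm(G)$, there are small manifolds $C,C'$ with $B(C')-B(C)\equiv(1-u^2)y$.
\item $B(F(G))=L$ and $\Pi(F(G))=P(G)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The polynomials congruent to some $B(C')-B(C)$, with $C$ and $C'$ small, form a group. It is a $\Z[u]$-module, since we may take products with a circle. By lemma \ref{adding} it contains
$$e_{j,l}(V)=(1+u)(u^jV+u^lV^*)$$
for $V$ simple and $1\leq j<l$.

It also contains $e_{0,l}(k[G/H])$ for $l\geq2$. To see this, induce to $G$ a connected $H$-covering of a connected sum of copies of $S^1\times S^l$; the first homology of this covering equals $k$ modulo free $k[H]$-modules. Now use
$$e_{j,l+1}(V)-ue_{j,l}(V)=(1-u^2)u^jV.$$

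(ii) For a closed free manifold $M$, the value of $B(M)$ at $-1$ is $\chi(M/G)\,k[G]$, and its value at $1$ is self-dual. So $B(F(G))\subset L$ by lemma \ref{gen}. Conversely, any $p\in L$ can be written
$$p=p(-1)+(1-u^2)y+(1+u)uU,$$
with $y(0)\in\Perm(G)$ and $U=U^*\in R(G)$. The first two terms lie in $B(F(G))$. So does
$$(1+u)u(V+V^*)=e_{1,2}(V)+(1-u^2)uV^*.$$
It remains to realise $(1+u)uV$ for a self-dual simple module $V$.

Take a closed connected free $G$-manifold of dimension $3$, and attach a $2$-handle along a null-homotopic framed knot in its quotient. This layer has $A=C=k[G]$. Its form $\lambda$ is given by the linking numbers modulo $2$ of the lifts of the knot. A change of framing by one changes $\lambda(1,1)$. For $g\neq1$ we have $g\neq g^{-1}$, so a crossing change along a path representing $g$ changes $\lambda(1,g)$ and $\lambda(1,g^{-1})$, and no other $\lambda(1,h)$ with $h\neq 1$. Hence every invariant symmetric form on $k[G]$ occurs.

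A self-dual simple module carries a nonzero invariant form $b$. Either $b$ or $b+b^t$ is nonzero and symmetric, hence nondegenerate. Using hyperbolic forms on pairs of dual simple modules, we see that every self-dual module carries a nondegenerate invariant symmetric form. Apply this to a complement of $V$ in $k[G]$. We get a form $\lambda$ with radical $V$, and \eqref{layer} gives $(1+u)uV$.

Finally, lemma \ref{adding} with $j=1$, applied to each subgroup, shows that $\Pi$ is onto.
\end{proof}

\subsection{Manifolds with the same homology}

\begin{prop}\label{rigid}
Let $M,M'$ be closed connected free $G$-manifolds of dimension $d\geq5$. If $B(M)\equiv B(M')$, then $[M]-[M']\in F_0$.
\end{prop}

\begin{proof}
We construct a cobordism to whose handles proposition \ref{surg} applies.
\begin{enumerate}
\item Since $\widetilde H_*(BG)=0$, every closed free $G$-manifold of dimension $d$ is freely bordant to some $G\times N$ with $N$ connected \cite[\S 17]{CF}. Replacing $M'$ by $M'\#(G\times N)$ affects neither the hypothesis nor, by \eqref{sum}, the conclusion. So we may assume that there is a connected free $G$-cobordism $W$ from $M$ to $M'$.

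Applying lemma \ref{adding} in increasing degrees, we arrange that
$$H_j(W)\equiv H_j(M)\equiv H_j(M')\qquad\text{for }1\leq j\leq(d-1)/2.$$
If $d$ is odd, we also make the rank of the intersection form of $W$ even, by a connected sum with $G\times\R\PP^{d+1}$ if necessary. This preserves the congruences.

\item Choose a handle decomposition of $(W/G,M/G)$, ordered by index, with no handles of index $0$ or $d+1$. It cuts $W$ into layers $T_1,\dots,T_d$, whose ends are connected. Let $A_j^0\subset A_j\subset C_j$ be their modules, and let $W_j$ be the union of a collar of $M$ and the first $j$ layers.

For $2j\leq d+1$, the manifold $W_{j-1}$ is built on its upper boundary by handles of index $>j$. So $H_{j-1}$ of this boundary injects in $H_{j-1}(W_{j-1})$, and $A_j$ is the kernel of $C_j\to H_{j-1}(W_{j-1})$. It follows that, in $R(G)$,
$$H_j(W)=H_j(M)+A_j-(C_{j+1}-A_{j+1})\qquad\text{for }1\leq j\leq(d-1)/2.$$
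As $M$ is connected, $A_1=C_1$. By induction, $A_j$ is free whenever $2j\leq d+1$.

The same holds for the reversed cobordism. In particular, if $2j=d+1$, the kernel $(C_j/A_j^0)^*$ of the belt sphere map is free, so $A_j^0$ is free too. By symmetry, it suffices to prove that the two ends of $T_j$ differ by an element of $F_0$ when $2j\leq d+1$. We fix such a $j$ and drop it from the notation.

\item We choose a free submodule $J\subset A$. If $2j\leq d$, take $J=A$. If $2j=d+1$, we require $J$ to be its own orthogonal in $A$. Let us show that this is possible.

The map $H_j(T)\to H_j(W)$ is onto, since $W$ is built on $T$ by handles of index $>j$. So the free module $Q=A/A^0$ is the nondegenerate quotient of $H_j(W)$. By (1), and because $|G|$ is odd, it has even rank over $k[G]$. It is the orthogonal sum of pairs of dual isotypic components and of self-dual isotypic components. In a pair, take a submodule of half the length in one component, together with its annihilator in the other.

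A self-dual component of length at least two contains a totally isotropic simple submodule. Otherwise it would contain an orthogonal sum of two nondegenerate copies of a simple module $V$. Their forms differ by a self-adjoint element of the finite field $\End(V)$. Such an element is the product of some $a$ with its adjoint, because norms and squares are surjective for finite fields of characteristic $2$. The two copies are thus isometric, and the graph of an isometry is totally isotropic. By induction, a self-dual component of even length has a totally isotropic submodule of half its length.

The sum of these submodules is free and is its own orthogonal in $Q$. We take for $J$ its preimage in $A$.

\item Both $J$ and $C/J$ are free. Over the semisimple ring $k[G]$, an invertible matrix is a product of elementary matrices and a diagonal one. So, after handle slides in the quotient, $J$ is spanned by some of the orbits of handles. For $j=1$ no slide is needed, as $J=C$. Attach these handles first. This cuts $T$ into two layers $T'$ and $T''$.

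The three modules attached to $T'$ all equal $J$; in the middle dimension this holds because the form vanishes on $J$. So the belt spheres of $T'$ are independent.

The image in $C$ of a class in $H_j(T'')$ lies in $A$. In the middle dimension it is also orthogonal to $J$, since the elements of $J$ are represented by cycles in the interior of $T'$. In all cases it lies in $J$, so it vanishes in the handle module $C/J$ of $T''$. So the attaching spheres of $T''$ are independent.

Proposition \ref{surg} now applies to $T'$ read backwards, and to $T''$, which has no handles if $j=1$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of theorem \ref{main}}
\begin{enumerate}
\item \emph{The kernel of $B$.} If $\LL x=0$, then $uB(x)=0$ and so $B(x)=0$. Conversely, suppose $B(x)=0$. By lemma \ref{gen}, $x=[C]-[C']$ with $C,C'$ closed and free.

For large $d$, embed $C\sqcup C'$ in a closed connected free $G$-manifold $X_d$ of dimension $d$. For instance, multiply each component by a sphere and connect the result by equivariant surgeries on $0$-spheres. Put
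$$y_d=[\Bl_CX_d]-[\Bl_{C'}X_d].$$
By \eqref{Bblow}, $B(y_d)=0$. So $y_d\in F_0$ by proposition \ref{rigid}, and $y_d=0$ because $B$ is injective on $F_0$. On the other hand,
$$(\LL+\cdots+\LL^c)-\LL(\LL+\cdots+\LL^{c-1})=\LL$$
for every codimension $c$. Therefore \eqref{blow} gives
$$\LL x=y_{d+1}-\LL y_d=0.$$

\item \emph{The kernel of $\Pi$.} It contains $\LL F(G)$ by theorem \ref{exist}. By lemma \ref{gen}, it is generated by the differences $[G\times_HM]-[G\times_HM']$, where $M,M'$ are closed connected free $H$-manifolds with $H_1(M)-H_1(M')\in\Perm(H)$. It suffices to treat the case $H=G$.

We have $B(M)-B(M')=uq$ with $q\in L$. Write $q=q(-1)+(1+u)y$, so that $y(0)\in\Perm(G)$. Proposition \ref{real} gives small manifolds $C,C'$ with
$$B(C')-B(C)\equiv(1-u)q.$$
For large $d$, put $N=M\times S^{d-\dim M}$ and $N'=M'\times S^{d-\dim M'}$. A smooth equivariant map $C\to M$ and an embedding of $C/G$ in the sphere define an equivariant embedding $C\subset N$. In the same way $C'\subset N'$. Since $B(N)-B(N')=uq+u^{d-1}\overline q$, formula \eqref{Bblow} gives
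\begin{align*}
&(1-u)\big(B(\Bl_CN)-B(\Bl_{C'}N')\big)\\
&\qquad\equiv(1-u)(uq+u^{d-1}\overline q)-u(1-u)q+u^d(1-u^{-1})\overline q=0.
\end{align*}
We may cancel $1-u$. By proposition \ref{rigid}, $[\Bl_CN]-[\Bl_{C'}N']=a(\LL)[G]$ for some $a\in\Z[u]$. Comparing $H_0$ shows that $a(0)=0$. Modulo $\LL F(G)$ we have $[\Bl_CN]=[N]=[M]$, and likewise for $M'$. Hence $[M]-[M']\in\LL F(G)$. This proves (ii).

\item \emph{Injectivity.} If $B(x)=0$ and $\Pi(x)=0$, then $x=\LL y$ by (2). Now $B(y)=0$, so $x=0$ by (1).

\item \emph{The image.} The conditions in (i) hold for closed free manifolds, hence on $F(G)$. Take a pair satisfying them. As $\Pi$ is onto, we may assume that its second entry is zero. Then $p_0=0$ and $p_1\in\Perm(G)$, so $p=uq$ with $q\in L$. By proposition \ref{real}, $q=B(y)$ for some $y\in F(G)$, and the pair is the image of $\LL y$. This proves (i).

\item \emph{Fixed point sets.} Taking fixed points defines homomorphisms $K(G)\to K(W_H)$, so the condition in (iii) is necessary. If $x\in K(G)$ is nonzero, choose $H$ maximal among the subgroups at which $x$ has a nonzero component in \eqref{types}. Then $x^H$ is that component. It lies in $F(W_H)$, so $B$ or $\Pi$ detects it by (i).\qed
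\end{enumerate}

\begin{rmk}
In particular $K(G)$ is a free abelian group. Moreover, every homomorphism on Fichou's group $K^0(\AS,G)$ which is invariant under equivariant $\AS$ bijections factors through the invariants in (iii), whatever its target.
\end{rmk}

\section{Application to zero divisors}\label{sect-zero}

\subsection{Arbitrary finite groups}
Fichou's series satisfies $\beta^G(\LL x)=u\beta^G(x)$ \cite{F1}, so it vanishes on the annihilator of $\LL$. The next result shows that $\Pi$ does not, for a large class of groups of either parity.

\begin{prop}\label{zero}
Let $G$ be a finite group with $\Perm(G)\neq R(G)$. Then there is $x\in F(G)$ with $\LL x=0$ and $\Pi(x)\neq0$. The hypothesis holds whenever $4$ divides $|G|$.
\end{prop}

\begin{proof}
For a finite free $G$-complex $Z$, let $N_m(Z)$ be the $G$-covering of a smooth regular neighbourhood of $Z/G$ in $\R^m$. For large $m$, this neighbourhood is the unique parallelisable thickening of $Z/G$ of dimension $m$, and it depends only on the simple homotopy type \cite{Wa}. Put $h_m(Z)=[\partial N_m(Z)]$.
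\begin{enumerate}
\item Let $Z\to E$ be an equivariant cellular map of finite free complexes. Form $Y$ by gluing $Z\times S^1$ to $E$ along $Z\times\{1\}$. We claim that, for large $m$,
\begin{equation}\label{susp}
h_{m+3}(Y)=h_{m+3}(E)+\LL\,h_{m+1}(Z).
\end{equation}
Write $N=N_m(Z)$. By general position, the given map is represented by an embedding of $N\times D^2$ in $\partial N_{m+3}(E)$. Given a $3$-dimensional handlebody $\Sigma$ with a disc in its boundary, glue $N\times\Sigma$ to $N_{m+3}(E)$ along this copy of $N\times D^2$. We get $N_{m+3}(E)$ if $\Sigma$ is a ball, and $N_{m+3}(Y)$ if $\Sigma$ is a solid torus.

Blowing up an unknotted proper arc of $\Sigma$, away from the disc, adds a nonorientable $1$-handle to $\Sigma$. Its effect on the boundary of the glued manifold is to blow up a copy of $\partial(N\times[0,1])$ in codimension two. By \eqref{blow}, this adds $\LL h_{m+1}(Z)$ to the class of the boundary. The ball blown up twice and the solid torus blown up once are both the nonorientable handlebody of genus two. This proves \eqref{susp}.

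\item Choose a module $V\notin\Perm(G)$. The $2$-skeleton $T$ of the bar construction of the additive group $V$ is a finite connected $G$-complex, with a fixed point and with $H_1(T)=V$. Embed $G$ in $SU(n)$ and put $E=SU(n)\times S^1$, with $G$ acting by left translation on the first factor. Let $T_1=(T\vee T)\sqcup\{\mathrm{pt}\}$ and $T_2=T\sqcup T$.

Apply (1) to the projections $E\times T_i\to E$. The resulting complex $Y_i$ is the product of $E$ with $(T_i\times S^1)/(T_i\times\{1\})$. For both values of $i$, this last space is equivariantly homotopy equivalent to the wedge of two suspensions of $T$ and two circles. The induced equivalence $Y_1/G\simeq Y_2/G$ is simple, because it is a product with the identity of a circle. By \eqref{susp}, the element
$$x=h_{m+1}(E\times T_1)-h_{m+1}(E\times T_2)$$
satisfies $\LL x=0$. For large $m$, the inclusion of the boundary in a regular neighbourhood is $2$-connected. Hence
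$$\Pi(x)=\langle G,2V\rangle+\langle G,0\rangle-2\langle G,V\rangle\neq0.$$

\item Suppose that a Sylow $2$-subgroup $S$ has order at least $4$. The augmentation ideal $I$ of $k[S]$ has simple socle, so it is indecomposable. Its dimension is not a power of $2$. It is therefore not a summand of a permutation module of $S$, since the modules $k[S/S']$ are indecomposable. As $I$ is a summand of the restriction of $\Ind_S^GI$, we get $\Ind_S^GI\notin\Perm(G)$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Groups of odd order}
Here we can say exactly when homology alone determines the class of a set.

\begin{cor}
For a group $G$ of odd order $n$, the following are equivalent:
\begin{enumerate}[(a)]
\item the polynomials $B(x^H)$ determine every $x\in K(G)$;
\item $\LL$ is not a zero divisor in $K(G)$;
\item $G$ is cyclic and $2$ generates $(\Z/n\Z)^\times$.
\end{enumerate}
\end{cor}

\begin{proof}
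Statement (a) implies (b), because multiplication by $u$ is injective on polynomials.

Assume (c). The cyclotomic polynomials of order dividing $n$ are irreducible over $k$. So, for each subquotient $W$ of $G$, the modules $k[W/H]$ form a basis of $R(W)$. By theorem \ref{main}(i), the constant term of $B$ then determines $\Pi$ on $F(W)$, and $B$ is injective there. The argument of step (5) in the proof of that theorem gives (a).

Assume that (c) fails. If $G$ is cyclic, it has more simple modules than subgroups, and proposition \ref{zero} applies. If $G$ is not cyclic, Artin's induction theorem gives a nontrivial relation $\sum_{(H)}n_Hk[G/H]=0$. By theorem \ref{main}, the pair $(0,\sum n_H\langle H,0\rangle)$ comes from a nonzero element of $F(G)$, and this element is killed by $\LL$.
\end{proof}

\end{document}
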